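# A short proof of the eigensystem multiscale analysis for the Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgart and Klein proved that if the eigenfunctions of the Anderson model in an energy interval are localized with high probability at one large scale, then they are localized at all larger scales, with almost the same rate and interval. We give a short, self-contained proof of their theorem for the same range of exponents. The induction follows a local property of a single site, which we call being a *peak*. It needs no covers, no buffered sets, no clustering of bad boxes and no separate treatment of intermediate scales.

## 1. Introduction

### 1.1. The theorem

Let $H=-\Delta+V$ on $\mathbb Z^d$, where $(\Delta\psi)(x)$ is the sum of $\psi$ over the nearest neighbours of $x$. The $V(x)$ are independent real random variables, and for some $K<\infty$ and $\alpha\in(0,1]$,

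$$\mathbb P\{V(x)\in[s,s+t]\}\le Kt^\alpha\qquad(x\in\mathbb Z^d,\ s\in\mathbb R,\ 0\le t\le1).\tag{1}$$

The Anderson model of [EK] is the case in which the $V(x)$ are also bounded and identically distributed.

For finite $S\subset\mathbb Z^d$, let $H_S$ be the restriction of the matrix $H$ to $S$. Let $\|x\|=\max_i|x_i|$. A *box of side $L$* is a set $\Lambda_L(c)=\{y\in\mathbb Z^d:\|y-c\|\le L/2\}$ with $c\in\mathbb R^d$. For an interval $I=I(E,A)=(E-A,E+A)$, put

$$h_I(\lambda)=\max\{0,\ 1-(\lambda-E)^2/A^2\}.$$

Given $0<\xi<\zeta<1$, fix any exponents as in [EK, Section 1 and Appendix A]:

$$\zeta<\beta<\frac1\gamma<1<\gamma<\sqrt{\zeta/\xi},\qquad \max\Big\{\gamma\beta,\ \frac{(\gamma-1)\beta+1}{\gamma}\Big\}<\tau<1,$$

$$\kappa,\kappa'>0,\qquad \kappa+\kappa'<\tau-\gamma\beta,\qquad \varrho=\min\Big\{\kappa,\ \frac{1-\tau}2,\ \gamma\tau-1-(\gamma-1)\frac{\zeta+\beta}2\Big\}.$$

These relations imply

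$$0<\varrho<1-\tau,\qquad \gamma\beta<1-\varrho-\kappa-\kappa',\qquad 1+\varrho+(\gamma-1)\zeta<\gamma\tau.\tag{2}$$

A box $\Lambda$ of side $L$ is *$(m,I)$-localizing*, where $I=I(E,A)$, if

$$L^{-\kappa'}\le m\le\tfrac12\log\big(1+\tfrac A{4d}\big)\tag{3}$$

and $H_\Lambda$ has an orthonormal eigenbasis $(\varphi_j)$, with eigenvalues $\nu_j$ and points $x_j\in\Lambda$, such that

$$|\varphi_j(y)|\le e^{-mh_I(\nu_j)\|y-x_j\|}\quad\text{for all }y\in\Lambda\text{ with }\|y-x_j\|\ge\lfloor L^\tau\rfloor.\tag{4}$$

**Theorem 1** (Elgart–Klein [EK, Theorem 1.4]). *There are constants $\mathcal L$ and $C>0$, depending only on $d,K,\alpha$ and the exponents, with the following property. Suppose that $L_0\ge\mathcal L$, $I_0=I(E,A_0)$ and*

$$\inf_{c\in\mathbb R^d}\mathbb P\{\Lambda_{L_0}(c)\text{ is }(m_0,I_0)\text{-localizing}\}\ge1-e^{-L_0^\zeta}.\tag{5}$$

*Put $L_k=L_0^{\gamma^k}$ and*

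$$A_\infty=A_0\prod_{k\ge0}(1-L_k^{-\kappa}),\qquad m_\infty=m_0\prod_{k\ge0}(1-CL_k^{-\varrho}),\qquad I_\infty^L=I\Big(E,\frac{A_\infty}{1-L^{-\kappa}}\Big).$$

*Then $L_0^{-\gamma\kappa'}\le m_\infty<\frac12\log(1+\frac{A_\infty}{4d})$, and for all $L\ge L_0^\gamma$,*

$$\inf_{c\in\mathbb R^d}\mathbb P\{\Lambda_L(c)\text{ is }(m_\infty,I_\infty^L)\text{-localizing}\}\ge1-e^{-L^\xi}.$$

*Both infinite products tend to $1$ as $L_0\to\infty$.*

We obtain Theorem 1, with $C=4$, from the following slightly stronger statement.

**Theorem 2.** *Assume (5), with $L_0$ sufficiently large in terms of $d,K,\alpha$ and the exponents. Let*

$$J=\{\lambda\in\mathbb R:|\lambda-E|\le A_0(1-L_0^{-\kappa})\},$$

*and let $\Lambda$ be a box of side $L\ge L_0^\gamma$. With probability at least $1-e^{-L^\xi}$ the following holds. If $\psi$ is any eigenfunction of $H_\Lambda$ with eigenvalue $\lambda\in J$, and $x$ is any maximum point of $|\psi|$, then*

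$$|\psi(y)|\le|\psi(x)|\,e^{-(1-4L_0^{-\varrho})\,m_0h_{I_0}(\lambda)\,\|y-x\|}\quad\text{for all }y\in\Lambda\text{ with }\|y-x\|\ge\lfloor L^\tau\rfloor.$$

### 1.2. Previous work

Multiscale analysis is due to Fröhlich and Spencer [FS]. It was developed and simplified in [FMSS, Sp, DK], and Germinet and Klein [GK1] obtained stretched-exponential probability bounds by a bootstrap. Elgart and Klein introduced the eigensystem version in [EK1, EK2], using level spacing and assuming $\alpha>\frac12$. They related it to the Green's function version in [EK2, Section 6], and removed level spacing in [EK]. The proof in [EK] is the only earlier proof of Theorem 1 that I know.

The closest simplified schemes are Chulaevsky's. The induction in [C1] localizes finite-volume eigenfunctions using the Wegner estimate. It tolerates one bad region per step and gives failure probabilities $L_k^{-p(1+b)^k}$, which are weaker than $e^{-L_k^\xi}$. The paper [C2] contains a fixed-energy analysis, including a subexponential version, followed by a separate passage to energy intervals. Neither starts from hypothesis (5).

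### 1.3. What is new

The contribution is the proof. Roughly, a site is a peak if the eigenvalue equation has a local solution that equals $1$ there and grows no faster than a prescribed exponential rate. Eigenfunctions decay at that rate away from the peaks (Lemma 5). The main new step is Lemma 6: a peak at scale $r^\gamma$ forces either a resonant concentric cube or many well-separated peaks at scale $r$. It follows that two distant peaks at a common energy are improbable, and this gives the theorem.

| Task | In [EK] | Here |
|---|---|---|
| Decay away from bad sites | Iteration along paths in a suitable cover | One maximization (Lemma 5) |
| Many bad boxes | Buffered subsets, two auxiliary graphs, a count of connected clusters, Wegner bounds for all clusters | Concentric cubes only (Lemma 6) |
| Eigenvalues outside the interval | Treated at every scale using [EK2, Lemmas 3.2 and 3.3], shrinking the interval each time | Treated once, by one contour integral (Lemma 4) |
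| Sides between $L_k$ and $L_{k+1}$ | A second run of the argument | No extra argument |

As by-products, the interval shrinks only once, the profile $h_{I_0}$ is kept, and the potential may be unbounded and non-stationary. Unlike [EK], we use Green's function decay, though only at the initial scale. We make no claim about the many-body systems that motivate [EK].

No result on random operators is quoted without proof, but several ideas are borrowed.

- Lemma 3 is a Wegner estimate [W], proved by Stollmann's monotonicity argument [St].
- Lemma 4 is a variant of an estimate in [EK2, Section 6]. It combines the Gaussian factor of [EK2] with the Combes–Thomas argument [CT].
- Lemma 5 is the finite case of Ekeland's variational principle [Ek].
- Events involving two regions at a common energy come from [FMSS, DK]. Letting the number of bad regions grow with the scale is as in [GK1, EK].
- Maxima over concentric balls and explicit scale-dependent rates appear in [C1, C2]. Peaks are akin to the weighted ratios of generalized eigenfunctions in [GK2].

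## 2. Two estimates at a single scale

From now on assume (5), and write $\ell=L_0$, $m=m_0$, $A=A_0$, $I=I_0$. Replacing $V$ by $V-E$, we take $E=0$. The events in (5) are nonempty, so (3) holds with $L=\ell$. Hence

$$g(\lambda):=mh_I(\lambda)\ge\ell^{-\kappa-\kappa'}\qquad(\lambda\in J).\tag{6}$$

"For large $\ell$" means for $\ell$ above a threshold depending only on $d,K,\alpha$ and the exponents. Each inequality justified in this way holds uniformly in the scales $r,L\ge\ell$. All statements below assume that $\ell$ is large.

Fix a box $\Lambda$ of side $L\ge\ell^\gamma$ for the rest of the paper, and put

$$B(x,s)=\{u\in\Lambda:\|u-x\|\le s\}\qquad(x\in\Lambda,\ s\ge0).$$

A function $\psi:\Lambda\to\mathbb C$ is a *$\lambda$-solution on $S\subset\Lambda$* if $(H_\Lambda\psi)(u)=\lambda\psi(u)$ for all $u\in S$. This condition involves the potential only on $S$.

Let $\partial S$ be the set of nearest-neighbour pairs $(u,v)\in S\times(\Lambda\setminus S)$, so that $|\partial S|\le2d|S|$. Write $G_S(x,u;w)=(H_S-w)^{-1}(x,u)$. A $\lambda$-solution on $S$ satisfies $((H_S-\lambda)\psi|_S)(u)=\sum_{v:(u,v)\in\partial S}\psi(v)$. Therefore, if $\lambda\notin\sigma(H_S)$,

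$$\psi(x)=\sum_{(u,v)\in\partial S}G_S(x,u;\lambda)\,\psi(v)\qquad(x\in S).\tag{7}$$

Call $S$ *$r$-resonant at $\lambda$* if $\operatorname{dist}(\lambda,\sigma(H_S))<e^{-r^\beta}$.

**Lemma 3.** *Let $r\ge\ell$, and let $S,S'$ be disjoint sets of at most $(2r+1)^d$ sites each. The probability that both are $r$-resonant at some common $\lambda\in\mathbb R$ is at most $(r+1)^{-2}e^{-r^\zeta}$.*

*Proof.* Put $\eta=2e^{-r^\beta}$. Fix $\theta\in\mathbb R$ and an index $j$, and let $f$ be the $j$-th smallest eigenvalue of $H_S$. By min-max, $f$ is nondecreasing in each $V(u)$. It increases by exactly $2\eta$ when all the $V(u)$, $u\in S$, are raised by $2\eta$.

Raise them one at a time, in a fixed order. If $|f-\theta|<\eta$ initially, then at one of the $|S|$ steps $f$ passes from below $\theta+\eta$ to at least $\theta+\eta$. Consider the step that raises $V(u)$, and fix all the other variables. By monotonicity, the values of $V(u)$ for which the passage occurs at this step lie in an interval of length $2\eta$. So (1) gives

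$$\mathbb P\{|f-\theta|<\eta\}\le K|S|(2\eta)^\alpha.$$

On the event in the lemma, an eigenvalue of $H_S$ is at distance less than $\eta$ from an eigenvalue of $H_{S'}$. Condition on the potential in $S'$ and sum over pairs of eigenvalues. The probability is at most $K(2r+1)^{3d}(4e^{-r^\beta})^\alpha$. Since $\beta>\zeta$, this suffices for large $\ell$. ∎

**Lemma 4.** *Let $Q$ be an $(m,I)$-localizing box of side $\ell$ that is not $\ell$-resonant at $\lambda\in J$. If $x,u\in Q$ and $D:=\|x-u\|-2\ell^\tau\ge1/m$, then*

$$|G_Q(x,u;\lambda)|\le\big(|Q|e^{\ell^\beta}+\ell\big)\,e^{-g(\lambda)D}.$$

*Proof.* Put $t=mD/A^2$, so that $g(\lambda)D=mD-t\lambda^2$. With the basis from (4), write

$$G(w)=G_Q(x,u;w)=\sum_j\frac{\varphi_j(x)\overline{\varphi_j(u)}}{\nu_j-w}.$$

Let $\Gamma$ be the positively oriented boundary of the strip $|\operatorname{Im}w|\le A$. The function $e^{-tw^2}$ decays at both ends of the strip, so the residue theorem gives

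$$G(\lambda)=\sum_je^{-t(\nu_j^2-\lambda^2)}\frac{\varphi_j(x)\overline{\varphi_j(u)}}{\nu_j-\lambda}+\frac1{2\pi i}\int_\Gamma e^{-t(w^2-\lambda^2)}\frac{G(w)}{w-\lambda}\,dw.\tag{8}$$

*The sum.* By (4) and $|\varphi_j|\le1$, we have $|\varphi_j(y)|\le e^{-mh_I(\nu_j)(\|y-x_j\|-\ell^\tau)}$ for all $y\in Q$. Also $h_I(\nu)\ge1-\nu^2/A^2$ for every real $\nu$, inside or outside $I$. Hence

$$|\varphi_j(x)\varphi_j(u)|\le e^{-mh_I(\nu_j)D}\le e^{-mD+t\nu_j^2}.$$

Each of the $|Q|$ terms of the sum therefore has modulus at most $e^{\ell^\beta}e^{-g(\lambda)D}$.

*The integral.* Choose a signed coordinate function $b(y)=\pm y_k$ with $b(x)-b(u)=\|x-u\|$, and let $U$ be multiplication by $e^{2mb}$. Then $UH_QU^{-1}-H_Q$ is a sum of two truncated shifts, with coefficients $1-e^{2m}$ and $1-e^{-2m}$. By (3), its norm is at most $2(e^{2m}-1)\le A/2$.

Thus $(UH_QU^{-1}-w)^{-1}$ has norm at most $2/A$ for $w\in\Gamma$. Its $(x,u)$ entry is $e^{2m\|x-u\|}G(w)$, so $|G(w)|\le2A^{-1}e^{-2mD}$ on $\Gamma$.

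For $w=s\pm iA$ we have $|w-\lambda|\ge A$ and $|e^{-tw^2}|=e^{-ts^2+mD}$. So the last term of (8) has modulus at most

$$\frac2{\pi A^2}\,e^{-g(\lambda)D}\int_{\mathbb R}e^{-ts^2}ds=\frac{2e^{-g(\lambda)D}}{A\sqrt{\pi mD}}\le\frac2A\,e^{-g(\lambda)D}.$$

Finally, (3) gives $A\ge8m$, so $2/A\le1/m\le\ell$. ∎

## 3. Peaks

For $r\ge\ell$ and $\lambda\in J$, define the rate

$$a_r=a_r(\lambda)=(1-3\ell^{-\varrho}+2r^{-\varrho})\,g(\lambda).$$

For large $\ell$ we have $\frac12g(\lambda)\le a_r\le a_\ell=(1-\ell^{-\varrho})g(\lambda)$.

**Definition.** A site $x\in\Lambda$ is an *$r$-peak at $\lambda\in J$* if there is a $\lambda$-solution $\psi$ on $B(x,r)$ such that

$$\psi(x)=1\qquad\text{and}\qquad|\psi(u)|\le e^{a_r\|u-x\|}\quad\text{for all }u\in\Lambda.$$

We call such a $\psi$ a *witness*.

**Lemma 5.** *Let $r\ge\ell$, $\lambda\in J$, $\psi:\Lambda\to\mathbb C$ and $\psi(y)\ne0$. Let $z$ maximize $u\mapsto e^{-a_r\|u-y\|}|\psi(u)|$ over $\Lambda$. Then*

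$$|\psi(z)|\ge e^{a_r\|z-y\|}|\psi(y)|.$$

*If $\psi$ is a $\lambda$-solution on $B(z,r)$, then $z$ is an $r$-peak at $\lambda$.*

*Proof.* Comparing $z$ with $y$ gives the inequality. Comparing $z$ with any $u\in\Lambda$ gives

$$|\psi(u)|\le e^{a_r(\|u-y\|-\|z-y\|)}|\psi(z)|\le e^{a_r\|u-z\|}|\psi(z)|,$$

so $\psi/\psi(z)$ is a witness. ∎

The next lemma rests on the gap between $a_R$ and $a_r$. As we move outwards from an $R$-peak, its witness grows at rate $a_r$, apart from a fixed loss at each $r$-peak that we meet. It is only allowed to grow at the smaller rate $a_R$, so we must meet many $r$-peaks.

**Lemma 6.** *Let $r\ge\ell$ and $R=r^\gamma$, and let $n\ge1$ be an integer with $8nr^{1+\varrho}\le R$. Suppose that $x$ is an $R$-peak at $\lambda\in J$, and that no $B(x,s)$ with $0\le s\le R$ is $R$-resonant at $\lambda$. Then $B(x,R)$ contains $n$ sites that are $r$-peaks at $\lambda$ and have mutual distances greater than $2r$.*

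*Proof.* Write $a=a_r$. For large $\ell$,

$$a-a_R\ge r^{-\varrho}a\qquad\text{and}\qquad2d(2R+1)^de^{R^\beta}\le e^{ar}.\tag{9}$$

The first inequality holds because $a-a_R=2(r^{-\varrho}-r^{-\gamma\varrho})g(\lambda)$. The second holds because $ar\ge\frac12r^{1-\kappa-\kappa'}$ by (6), and $\gamma\beta<1-\kappa-\kappa'$.

Let $\psi$ be a witness for $x$, and put $M(s)=\max_{B(x,s)}|\psi|$. Then $M$ is nondecreasing, and $1\le M(s)\le e^{a_Rs}$ for all $s\ge0$.

Starting from $z_0=x$, we construct $r$-peaks $z_1,\dots,z_n$ whose distances $t_j=\|z_j-x\|$ satisfy $t_{j+1}>t_j+2r$ and

$$M(t_j)\ge e^{a(t_j-5rj)}.\tag{10}$$

This inequality holds for $j=0$. Whenever it holds for some $j\le n$, the upper bound on $M$ gives $(a-a_R)t_j\le5arj$. By (9), this implies

$$t_j\le5jr^{1+\varrho}\le R-3r.\tag{11}$$

Suppose that $z_j$ has been constructed, with $j<n$. Put $s=t_j+3r$, so that $s\le R$. Apply (7) to $S=B(x,s)$, at a point where $|\psi|=M(s)$. The sum is nonzero, it has at most $2d(2R+1)^d$ terms, and $|G_S|\le e^{R^\beta}$. By (9), there is therefore a site $y\in\Lambda$ with

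$$s<\|y-x\|\le s+1,\qquad|\psi(y)|\ge e^{-ar}M(s).$$

Let $z_{j+1}$ be the site that Lemma 5 assigns to $y$. Then

$$M(t_{j+1})\ge|\psi(z_{j+1})|\ge e^{a(\|z_{j+1}-y\|-r)}M(s).\tag{12}$$

We check the three required properties.

- If $t_{j+1}\le s-r$, then $\|z_{j+1}-y\|>r$, and (12) gives $M(t_{j+1})>M(s)$. This contradicts monotonicity. So $t_{j+1}>s-r=t_j+2r$.
- We have $\|z_{j+1}-y\|\ge t_{j+1}-s-1\ge t_{j+1}-t_j-4r$ and $M(s)\ge M(t_j)$. So (12) gives (10) for $j+1$.
- Now (11) holds for $j+1$, so $B(z_{j+1},r)\subset B(x,R)$. By Lemma 5, $z_{j+1}$ is an $r$-peak at $\lambda$.

Finally, $\|z_i-z_j\|\ge|t_i-t_j|>2r$ for $i\ne j$. ∎

## 4. Two distant peaks are improbable

Let $T_r(x,x')$ be the event that $x$ and $x'$ are both $r$-peaks at some common $\lambda\in J$. It depends only on the potential in $B(x,r)\cup B(x',r)$. The energy and the two witnesses range over compact sets, so this event is a closed set of potentials, and hence measurable.

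**Proposition 7.** *If $r=L_k$ for some $k\ge0$, and $x,x'\in\Lambda$ satisfy $\|x-x'\|>2r$, then*

$$\mathbb P\big(T_r(x,x')\big)\le3e^{-r^\zeta}.$$

*Proof.* We use induction on $k$.

*Initial scale.* For each $x\in\Lambda$ there is a nonrandom box $Q_x$ of side $\ell$ with

$$B(x,\ell/2)\subset Q_x\subset B(x,\ell).$$

To obtain it, take the real cube of side $\ell$ centred at $x$. Shift it in each coordinate by the least amount that puts it inside the real cube defining $\Lambda$.

Suppose that $Q=Q_x$ is $(m,I)$-localizing and is not $\ell$-resonant at $\lambda\in J$. We claim that $x$ is not an $\ell$-peak at $\lambda$.

For $(u,v)\in\partial Q$ we have $\|v-x\|>\ell/2$. Since $\varrho<1-\tau$, for large $\ell$,

$$D:=\|u-x\|-2\ell^\tau\ge\|v-x\|-3\ell^\tau\ge(1-\tfrac12\ell^{-\varrho})\|v-x\|.$$

In particular $D\ge\ell/4\ge\ell^{\kappa'}\ge1/m$. Moreover, by (6),

$$g(\lambda)D-a_\ell\|v-x\|\ge\tfrac12\ell^{-\varrho}g(\lambda)\|v-x\|\ge\tfrac14\ell^{1-\varrho-\kappa-\kappa'}.$$

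If $x$ had a witness, then (7) and Lemma 4 would give

$$1\le2d|Q|\big(|Q|e^{\ell^\beta}+\ell\big)\exp\big(-\tfrac14\ell^{1-\varrho-\kappa-\kappa'}\big).$$

This is false for large $\ell$, by (2) and $|Q|\le(\ell+1)^d$. The claim follows.

So on $T_\ell(x,x')$, either one of the disjoint boxes $Q_x,Q_{x'}$ is not $(m,I)$-localizing, or both are $\ell$-resonant at a common energy. By (5) and Lemma 3, this has probability at most $3e^{-\ell^\zeta}$.

*Induction step.* Assume the bound for $r=L_k$. Put $R=r^\gamma$ and $N=\lceil2(R/r)^\zeta\rceil$. By (2), for large $\ell$,

$$16Nr^{1+\varrho}\le48\,r^{1+\varrho+(\gamma-1)\zeta}\le R,$$

so Lemma 6 applies with $n=2N$. Let $\|x-x'\|>2R$. On $T_R(x,x')$, at least one of the following events occurs.

(a) Two sets $B(x,s)$ and $B(x',s')$, with $0\le s,s'\le R$, are $R$-resonant at a common energy.

(b) One of $B(x,R)$ and $B(x',R)$ contains sites $z_1,\dots,z_{2N}$, at mutual distances greater than $2r$, such that all the events $T_r(z_{2i-1},z_{2i})$, $1\le i\le N$, occur.

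In (a) there are at most $(R+1)^2$ pairs of sets, and the two sets in each pair are disjoint. By Lemma 3, (a) has probability at most $e^{-R^\zeta}$.

In (b), for each fixed choice of the sites, the sets $B(z_i,r)$ are pairwise disjoint. The $N$ events are therefore independent. Summing over the choices, we find that for large $\ell$ the probability of (b) is at most

$$2\big((2R+1)^{2d}\cdot3e^{-r^\zeta}\big)^N\le2e^{-Nr^\zeta/2}\le2e^{-R^\zeta}.$$

The two bounds add up to $3e^{-R^\zeta}$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** Choose $r=L_k$, $k\ge0$, with $r^\gamma\le L<r^{\gamma^2}$. By Proposition 7, the probability that $T_r(x,x')$ occurs for some $x,x'\in\Lambda$ with $\|x-x'\|>2r$ is at most

$$3(L+1)^{2d}\exp\big(-L^{\zeta/\gamma^2}\big)\le e^{-L^\xi}.$$

The last inequality holds for large $\ell$ because $\xi\gamma^2<\zeta$. Suppose that none of these events occurs.

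Let $\psi$ be an eigenfunction of $H_\Lambda$ with eigenvalue $\lambda\in J$, and let $x$ maximize $|\psi|$. Then $x$ is an $r$-peak at $\lambda$, with witness $\psi/\psi(x)$. Given $y$ with $\psi(y)\ne0$, the site $z$ from Lemma 5 is also an $r$-peak at $\lambda$. Hence $\|z-x\|\le2r$, and

$$|\psi(y)|\le e^{-a_r\|y-z\|}|\psi(z)|\le e^{-a_r(\|y-x\|-2r)}|\psi(x)|.$$

By (2), $\lfloor L^\tau\rfloor\ge\frac12r^{\gamma\tau}\ge2r^{1+\varrho}$ for large $\ell$. So $\|y-x\|\ge\lfloor L^\tau\rfloor$ implies $2r\le\ell^{-\varrho}\|y-x\|$, and then

$$a_r(\|y-x\|-2r)\ge(1-3\ell^{-\varrho})(1-\ell^{-\varrho})\,g(\lambda)\|y-x\|\ge(1-4\ell^{-\varrho})\,g(\lambda)\|y-x\|.\qquad∎$$

**Proof of Theorem 1.** Take $C=4$. We have $\varrho\le\kappa$, and $\sum_kL_k^{-\varrho}\to0$ as $L_0\to\infty$. So both infinite products tend to $1$. For large $L_0$ all their factors are positive, and

$$m_\infty\ge\tfrac12m_0\ge\tfrac12L_0^{-\kappa'}\ge L_0^{-\gamma\kappa'}\ge L^{-\kappa'}.$$

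Comparing the products factor by factor gives $m_\infty/m_0<A_\infty/A_0<1$. By (3) and concavity of the logarithm,

$$m_\infty<\frac{A_\infty}{A_0}\cdot\frac12\log\Big(1+\frac{A_0}{4d}\Big)\le\frac12\log\Big(1+\frac{A_\infty}{4d}\Big).$$

The radius of $I_\infty^L$ exceeds $A_\infty$, so (3) holds for $m_\infty$ and $I_\infty^L$.

Since $L\ge L_1$, that radius is at most $A_\infty/(1-L_1^{-\kappa})\le A_0(1-L_0^{-\kappa})$. Thus

$$I_\infty^L\subset J\qquad\text{and}\qquad m_\infty h_{I_\infty^L}\le(1-4L_0^{-\varrho})\,m_0h_{I_0}.$$

On the event of Theorem 2, take any orthonormal eigenbasis $(\varphi_j)$ of $H_\Lambda$, and let $x_j$ maximize $|\varphi_j|$. If $\nu_j\in I_\infty^L$, then Theorem 2 and $|\varphi_j(x_j)|\le1$ give (4) for $m_\infty$ and $I_\infty^L$. If $\nu_j\notin I_\infty^L$, then (4) only requires $|\varphi_j(y)|\le1$. So $\Lambda$ is $(m_\infty,I_\infty^L)$-localizing with probability at least $1-e^{-L^\xi}$. ∎

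## References

[C1] V. Chulaevsky, *Direct scaling analysis of localization in disordered systems. I. Single-particle models*, arXiv:1102.5059.

[C2] V. Chulaevsky, *From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs*, arXiv:1205.5763.

[CT] J. M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.

[DK] H. von Dreifus and A. Klein, *A new proof of localization in the Anderson tight binding model*, Comm. Math. Phys. 124 (1989), 285–299.

[Ek] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.

[EK] A. Elgart and A. Klein, *Eigensystem multiscale analysis for the Anderson model via the Wegner estimate*, arXiv:1910.14430.

[EK1] A. Elgart and A. Klein, *An eigensystem approach to Anderson localization*, J. Funct. Anal. 271 (2016), 3465–3512.

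[EK2] A. Elgart and A. Klein, *Eigensystem multiscale analysis for Anderson localization in energy intervals*, J. Spectr. Theory 9 (2019), 711–765.

[FMSS] J. Fröhlich, F. Martinelli, E. Scoppola and T. Spencer, *Constructive proof of localization in the Anderson tight binding model*, Comm. Math. Phys. 101 (1985), 21–46.

[FS] J. Fröhlich and T. Spencer, *Absence of diffusion in the Anderson tight binding model for large disorder or low energy*, Comm. Math. Phys. 88 (1983), 151–184.

[GK1] F. Germinet and A. Klein, *Bootstrap multiscale analysis and localization in random media*, Comm. Math. Phys. 222 (2001), 415–448.

[GK2] F. Germinet and A. Klein, *New characterizations of the region of complete localization for random Schrödinger operators*, J. Stat. Phys. 122 (2006), 73–94.

[Sp] T. Spencer, *Localization for random and quasiperiodic potentials*, J. Stat. Phys. 51 (1988), 1009–1019.

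[St] P. Stollmann, *Wegner estimates and localization for continuum Anderson models with some singular distributions*, Arch. Math. 75 (2000), 307–311.

[W] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981), 9–15.
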